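# Exact multifractal exponents of an open pseudointegrable quantum map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonance states of open pseudointegrable maps have been conjectured, on numerical grounds, to be multifractal. We prove this for the random-phase intermediate map with parameter $a/b$, opened in momentum, in dimensions $N$ such that $aN\equiv\pm1 \pmod b$. For any opening size $\ell<1/b$ there are asymptotically $(1-b\ell)N$ long-lived resonances. All but a vanishing fraction of their states have information dimension exactly $1-1/b$, at every box size $N^\beta$ with $\beta<1$, and satisfy $D_q=1-q/b+O(q^2)$ for small $q>0$. The proof rests on an exact finite-$N$ formula for the logarithmic average of the Green function. It also establishes the conjectured information dimensions of the closed map and of the Ruijsenaars-Schneider ensemble with coupling between 0 and 1.

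## I. Introduction

A wave function is multifractal when its moments cannot all be described by one fractal dimension. Such states occur at Anderson transitions and in critical random matrix ensembles [1]. Their exponents are usually known only from simulations or perturbation theory. Rigorous multifractal scaling has been obtained by Keating and Ueberschär for certain point-scatterer models, whose eigenfunctions have explicit expansions [2].

A standard example from quantum chaos is the intermediate map [3], whose classical limit is pseudointegrable when its parameter is a rational number $a/b$. For the random-phase version [4], simulations and heuristic arguments indicate $D_q\approx1-q/b$ at moderate $q$ [5,6]. The value $D_1=1-1/b$ is an instance of the conjecture of Bogomolny and Giraud that $D_1$ and the level compressibility add up to one [7]. The evidence for that conjecture is perturbative and numerical [7,8].

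When a map is opened, its eigenstates become nonorthogonal resonance states. For chaotic maps, both their semiclassical structure and their fluctuations have been studied in detail [9,10]. Bilen, García-Mata, Georgeot and Giraud [11] extended the semiclassical description to the intermediate map. They conjectured that its resonance states are multifractal on the classical structures that support them, and gave numerical evidence at sizes up to $N=2^{12}$.

Here we prove this multifractality for almost all long-lived states of the random map opened in momentum, and we determine exponents exactly. The result concerns individual left or right states, and it holds for every opening size that leaves a trapped region of positive area. The condition $aN\equiv\pm1\pmod b$, familiar from the spectral statistics of the map [4], includes the parameters $a/b=1/3$, $N=2^n$ of Ref. [11]. To our knowledge the exponents had not been proved even for the closed map.

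The new ingredient is that the numerator of the Green function has no zeros when some phases are continued inside the unit circle and the others outside. Its logarithmic average is therefore given by a single Cauchy determinant. We combine this with established tools: fractional moments [12], spectral averaging [13], Minami's estimate [14], and the symmetry of the local density of states [15]. The idea of probing critical states through point contacts comes from Ref. [16].

Section II sets out the methods and Sec. III the model. In Sec. IV we state the main result and analyze the closed map. Section V completes the proof for the open map, and Sec. VI concludes. The longer derivations are in the appendices.

## II. Methods

### A. Moments and entropies

For a unit vector $\Psi$ with momentum components $\Psi_p$, let

$$P_q=\sum_p|\Psi_p|^{2q},\qquad D_q(\Psi)=\frac{\ln P_q}{(1-q)\ln N}.\tag{1}$$

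Divide the momenta into boxes of length $r$, with weights $\mu_i$, and set $S(r)=-\sum_i\mu_i\ln\mu_i$. The information dimension at scale $r$ is $S(r)/\ln(N/r)$, and $D_1$ is its value at $r=1$. As in Ref. [11], multifractality means that $D_q$ depends nontrivially on $q$ at large $N$.

### B. Open maps

Let $\Pi$ project on the momenta $0\le p<\lfloor N\ell\rfloor$. The open version of a unitary map $U$ is

$$\widetilde U=U(1-\Pi).\tag{2}$$

A resonance state is a unit vector with $\widetilde U\Psi=\lambda\Psi$ (right state) or $\widetilde U^\dagger\Psi=\bar\lambda\Psi$ (left state). Either convention may be fixed throughout. We call $\lambda$ long-lived if $|\lambda|>1/2$.

### C. Averages over random phases

Our maps have the form $U=ZK$. Here $K$ is a unitary circulant matrix and $Z=\mathrm{diag}(z_n)$ has independent entries $z_n=e^{i\phi_n}$, uniform on the circle. The ensemble is invariant under translations and under $U\to e^{i\theta}U$.

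Positive constants $c,C$ do not depend on $N$. We write $|n|_N$ for the distance from $n$ to $N\mathbb Z$, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms. The notation $X\prec Y$ means that, for some $c>0$ and every fixed $0<\epsilon\le1$,

$$\mathbb P(X>N^\epsilon Y)\le N^{-c\epsilon^2}$$

for large $N$, uniformly in the sites and scales involved. This relation is transitive and is preserved by finite sums and products. We write $X\asymp Y$ if it holds in both directions.

Define

$$G=(1-U)^{-1},\qquad u_k=G|k\rangle,\qquad \psi^k=u_k/G_{kk}.\tag{3}$$

Unitarity gives $G^\dagger=1-G=-GU$. The vector $\psi^k$ is the scattering state for a point contact at $k$. It solves $\psi^k_k=1$ and $(U\psi^k)_j=\psi^k_j$ for $j\ne k$, so it does not depend on $z_k$. Moreover $G_{kk}=[1-z_k(K\psi^k)_k]^{-1}$ with $|(K\psi^k)_k|=1$, so $|G_{kk}|\asymp1$.

The local density of states $\rho_k$ at resolution $\eta$ is defined by

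$$G_\eta=(1-e^{-\eta}U)^{-1},\qquad W_\eta=G_\eta+G_\eta^\dagger-1,\qquad\rho_k(\eta)=(W_\eta)_{kk}.\tag{4}$$

The operator $W_\eta$ is the Poisson kernel $\sinh\eta/(\cosh\eta-\cos\theta)$ evaluated on the eigenphases of $U$. Its mean is the identity.

We use four general facts, derived in Appendix A. First, the average $\mathbb E_k$ over $z_k$ alone satisfies, for any $f\ge0$,

$$\mathbb E_k[\rho_kf(\rho_k)]=\mathbb E_kf(1/\rho_k),\qquad\text{in particular }\ \mathbb E_k\rho_k=1.\tag{5}$$

Second, if $\varphi^\alpha$ are the normalized eigenvectors of $U$, and $f\ge0$ is unchanged when its argument is multiplied by a scalar, then

$$\mathbb E\sum_\alpha|\varphi^\alpha_k|^2f(\varphi^\alpha)=\mathbb Ef(\psi^k).\tag{6}$$

Third, for any set $I$ of sites and $\eta\le1$,

$$\mathbb E\Big(\sum_{k\in I}\rho_k(\eta)\Big)^2\le|I|^2+C|I|/\eta .\tag{7}$$

This remains true if $U$ is replaced by $\widetilde U$ in (4). Fourth, there is a scalar random variable $\Theta\prec1$ such that

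$$GG^\dagger\le\Theta\,N\,W_{1/N}.\tag{8}$$

## III. The model: random intermediate map

### A. Definition

The map is [3,4]

$$U_{pp'}=\frac{e^{i\phi_p}}N\,\frac{1-e^{2\pi iN\gamma}}{1-e^{2\pi i(p'-p+N\gamma)/N}},\qquad\gamma=\frac ab,\tag{9}$$

with $b\ge2$ fixed. We put $\chi=1/b$. Complex conjugation combined with $p\to-p$ changes the sign of $\gamma$, so it is enough to treat $aN=bm+1$ with $m$ an integer.

It is convenient to label the site of momentum $p$ by $n=-bp \bmod N$, so that $p=mn\bmod N$. The indices $j,k,n$ will refer to this labeling, and an *arc* is a set of consecutive values of $n$. A momentum interval becomes a progression of step $b$.

In $K_{pp'}=N^{-1}\sum_{x=0}^{N-1}e^{2\pi ix(p'-p+N\gamma)/N}$, substitute $x=bs-N\lfloor bs/N\rfloor$. This gives

$$K_{nn'}=\frac1N\sum_{s=0}^{N-1}e^{2\pi is(n-n')/N}\,\omega^{-\lfloor bs/N\rfloor},\qquad\omega=e^{2\pi i/b}.\tag{10}$$

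Thus the symbol of $K$ is a $b$-step staircase approximation to that of the shift $n\to n+1$.

For $\ell<1/b$, the opening and its translates by $-1,\dots,-(b-1)$ fill the complement of the arc

$$\mathcal T=\{1,\dots,N_0\},\qquad N_0=N-b\lfloor N\ell\rfloor .$$

This arc represents the $b$ classically trapped momentum strips of Ref. [11].

### B. Properties

The following deterministic properties are proved in Appendix B.

*Monotonicity.* If $\psi_0=(K\psi)_0=0$, then

$$\sum_{n=1}^{N-1}\cot\frac{\pi n}N\,\Big(|(K\psi)_n|^2-|\psi_n|^2\Big)\le0.\tag{11}$$

*Minors.* Let $\kappa_l=-\ln[1-\sin^2(\pi/bN)/\sin^2(\pi l/N)]$. For an arc $J$ of $r$ sites, $0<r<N$,

$$\ln\big|\det(K_{n+1,n'})_{n,n'\in J}\big|^2=-\sum_{l=1}^{N-1}\kappa_l\min(|r|_N,|bl|_N)=-2\chi\ln|r|_N+O(1).\tag{12}$$

*Leakage.* Let $\Pi_{\mathcal T}$ project on $\mathcal T$, and let $K_{\mathcal T}$ be the corresponding principal submatrix. Then

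$$|\det K_{\mathcal T}|\ge N^{-C},\qquad\|[\Pi_{\mathcal T},K]\|_1\le C\ln N,\tag{13}$$

$$\|\widetilde U^b(1-\Pi_{\mathcal T})\|_2^2+\|(1-\Pi_{\mathcal T})\widetilde U^b\|_2^2\le C\ln N.\tag{14}$$

In addition, the nonzero eigenvalues of $U$ and $\widetilde U$ are almost surely simple.

## IV. Multifractality and scattering states: theory

### A. Main result

**Theorem.** *Fix $0\le\ell<1/b$ and let $N\to\infty$ with $aN\equiv\pm1\pmod b$. All limits are in probability.*

*(i) The number of long-lived resonances, divided by $N$, tends to $1-b\ell$.*

*(ii) Choose a long-lived resonance uniformly, with state $\Psi$, and then choose a momentum $p$ with probability $|\Psi_p|^2$. Let $r=r(N)\ge1$ be integers with $\ln r/\ln N\to\beta\in[0,1)$. Then*

$$|\Psi_p|^2=N^{-(1-\chi)+o(1)},\tag{15}$$

$$\sum_{|i|\le r}|\Psi_{p+i}|^2=N^{-(1-\beta)(1-\chi)+o(1)},\tag{16}$$

$$|\Psi_{p\pm r}|^2=N^{-(1-\chi+2\beta\chi)+o(1)}.\tag{17}$$

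*(iii) For the same $\Psi$ and $r$,*

$$\frac{S(r)}{\ln(N/r)}\to1-\frac1b.\tag{18}$$

*There are constants $q_0,C>0$ such that, for each fixed $0<q\le q_0$,*

$$-o(1)\le D_q(\Psi)-\Big(1-\frac{q}{b(1-q)}\Big)\le Cq^2+o(1).\tag{19}$$

Thus $D_q=1-q/b+O(q^2)$ near zero, while $D_1=1-1/b$. The states are multifractal, and neither law depends on the size of the opening. The case $\ell=0$ is the closed map.

### B. Green function

The basic identity, valid at finite $N$ for $0<r<N$, is

$$\mathbb E\ln|G_{k+r,k}|^2=-\sum_{l=1}^{N-1}\kappa_l\min(|r|_N,|bl|_N).\tag{20}$$

To prove it, translate so that $k=N-r$ and the matrix element is $G_{0k}$. By Cramer's rule, $|G_{0k}|=|\mathcal Q|/|\det(1-U)|$. Here $\mathcal Q$ is the determinant of the following system for $\psi_1,\dots,\psi_{N-1}$, with $\psi_0=0$:

$$(K\psi)_0=0,\qquad\psi_n=\zeta_n(K\psi)_n\quad(0<n<k),\qquad\zeta_n\psi_n=(K\psi)_n\quad(k<n<N).$$

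The variables are $\zeta_n=z_n$ for $n<k$ and $\zeta_n=1/z_n$ for $n>k$.

We claim that the polynomial $\mathcal Q(\zeta)$ has no zero when all $|\zeta_n|<1$. Since $K$ is unitary, the cotangent in (11) may be replaced by

$$w_n=\cot(\pi n/N)-\cot(\pi k/N).\tag{21}$$

This weight is positive for $n<k$, zero at $k$, and negative for $n>k$. Any solution of the system therefore satisfies

$$\sum_{0<n<k}w_n(1-|\zeta_n|^2)|(K\psi)_n|^2+\sum_{k<n<N}|w_n|(1-|\zeta_n|^2)|\psi_n|^2\le0 .$$

It follows that $\psi$ is supported at $k$. Then $0=(K\psi)_0=K_{0k}\psi_k$ forces $\psi=0$, which proves the claim.

Jensen's formula, applied to a common rotation of all the $\zeta_n$, now gives $\mathbb E\ln|\mathcal Q|=\ln|\mathcal Q(0)|$. In the same way $\mathbb E\ln|\det(1-U)|=0$. Up to sign, $\mathcal Q(0)$ is the minor in (12) for $J=\{k,\dots,N-1\}$. This proves (20).

The logarithm is also concentrated. In Appendix C we show that $X=\ln|G_{jk}|$, $j\ne k$, satisfies

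$$\mathbb E\,e^{s(X-\mathbb EX)}\le N^{Cs^2},\qquad|s|\le\tfrac12 .\tag{22}$$

Together with (12), (20) and Markov's inequality, this yields

$$|\psi^k_j|^2\asymp|G_{jk}|^2\asymp|j-k|_N^{-2\chi}.\tag{23}$$

### C. Weight of the scattering states

The norm of $\psi^k$ is dominated by rare sites, so it cannot be obtained by summing (23). Define

$$M_k(I)=\sum_{j\in I}|\psi_j^k|^2,\qquad M_k(r)=\sum_{|i|\le r}|\psi^k_{k+bi}|^2,\qquad\tau_k=\|\psi^k\|^2 .$$

In Appendix D we prove that, for $1\le r\le N/4b$,

$$M_k(r)\asymp r^{1-\chi},\qquad\tau_k\asymp N^{1-\chi},\qquad\rho_k(1/N)\asymp N^{-\chi}.\tag{24}$$

We also need a direct consequence of (6). For any deterministic matrix $H\ge0$,

$$\sum_{k\in I}\mathbb E\frac{\langle\psi^k|H|\psi^k\rangle}{M_k(I)}\le\mathbb E\sum_\alpha\langle\varphi^\alpha|H|\varphi^\alpha\rangle=\mathrm{Tr}\,H.\tag{25}$$

## V. Results for the open map

Let $\Lambda=N^\delta$ and $\eta=\Lambda/N$, where $\delta>0$ is small and will be chosen below. We call a resonance *narrow* if $|\lambda|\ge e^{-\eta}$.

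### A. Spectral properties

Let $\mathcal N$ count the narrow resonances and $\mathcal N'$ the other long-lived ones. Schur's inequality and (14) give

$$e^{-2b\eta}\mathcal N+4^{-b}\mathcal N'\le\sum_\lambda|\lambda|^{2b}\le\|\widetilde U^b\|_2^2\le N_0+C\ln N .$$

For a bound in the other direction, note that $\det(1-e^\eta\widetilde U)$ is affine in each $z_n$. Iterating $\mathbb E\ln|A+Bz|=\ln\max(|A|,|B|)$ shows that its logarithmic mean is at least the logarithm of the modulus of any coefficient. We take the coefficient of $\prod_{n\in\mathcal T}z_n$. With Jensen's formula and (13),

$$\eta\,\mathbb E\mathcal N\ge\mathbb E\sum_\lambda\ln^+(e^\eta|\lambda|)=\mathbb E\ln|\det(1-e^\eta\widetilde U)|\ge\eta N_0-C\ln N .$$

The two bounds imply

$$\mathbb E|\mathcal N-N_0|+\mathbb E\mathcal N'\le C\Big(\Lambda+\frac{N\ln N}\Lambda\Big)=o(N).\tag{26}$$

This proves (i), and shows that almost all long-lived resonances are narrow.

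### B. Quantum states: reduction to the closed map

#### 1. Nonorthogonality

Divide the disk into $\lceil1/\eta\rceil$ equal sectors, and let $\mathcal N_i$ count the narrow resonances in sector $i$. Every resonance contributes positively to the trace of $W_\eta$ built from $\widetilde U$. A narrow one in the sector around $\lambda=1$ contributes at least $c/\eta$. Hence (7) and rotation invariance give

$$\mathbb E\mathcal N_i^2\le C\Lambda^2.\tag{27}$$

Discard the sectors with $\mathcal N_i>\Lambda^2$. On average they contain $O(N/\Lambda)$ narrow resonances.

For eigenvectors of a contraction $T$, the Cauchy-Schwarz inequality for the form $1-T^\dagger T$ gives the standard bound

$$|\langle\Psi|\Psi'\rangle|\le\frac{\sqrt{(1-|\lambda|^2)(1-|\lambda'|^2)}}{|1-\bar\lambda\lambda'|}.$$

Narrow states that are $d$ sectors apart thus have overlap at most $C/(1+d)$. The Gram matrix of the retained states has row sums, and hence norm, at most $C\Lambda^2\ln N$. For any matrix $A$ it follows that

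$$\sum_{\rm retained}\|A\Psi\|^2\le C\Lambda^2\ln N\,\|A\|_2^2.\tag{28}$$

Put $B=K^\dagger\Pi_{\mathcal T}K-\Pi_{\mathcal T}$. This matrix is deterministic and Hermitian, and $\|B\|_1\le C\ln N$ by (13). Call a narrow state *regular* if

$$\|(1-\Pi_{\mathcal T})\Psi\|^2\le\Lambda^3/N,\qquad\big\||B|^{1/2}U^\dagger\Psi\big\|^2\le\Lambda^3/N.\tag{29}$$

Apply (28) to $|B|^{1/2}U^\dagger$ and to $(1-\Pi_{\mathcal T})\widetilde U^b$, with $\widetilde U^\dagger$ in place of $\widetilde U$ for left states. By (14) and Markov's inequality, the mean number of narrow states that are not regular is $o(N)$.

It now suffices to prove the required estimates, with probability tending to one, for all regular states in the sector around $\lambda=1$. Indeed, rotation invariance, (27) and the Cauchy-Schwarz inequality then bound the mean number of exceptions in all sectors by $o(\Lambda/\eta)=o(N)$.

#### 2. A source equation

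Let $\Psi$ be such a state and $\Phi=\Pi_{\mathcal T}\Psi$. The eigenvalue equation implies $\Pi_{\mathcal T}U^\dagger\Psi=\nu\Phi$, with $\nu=\bar\lambda$ for left states and $\nu=1/\lambda$ for right states. In both cases $|1-\nu|\le C\eta$. Since $U^\dagger\Pi_{\mathcal T}=(\Pi_{\mathcal T}+B)U^\dagger$,

$$\xi\equiv(1-U^\dagger)\Phi=(1-\nu)\Phi-BU^\dagger\Psi .$$

Set $H=|B|+N^{-1}\mathbb 1$, so that $\mathrm{Tr}\,H\le C\ln N$. Then $\Phi=G^\dagger\xi$, and (29) gives

$$\Phi_j=\langle u_j|\xi\rangle,\qquad|\langle x|\xi\rangle|^2\le\frac{C\Lambda^3}N\langle x|H|x\rangle\quad\text{for all }x.\tag{30}$$

Let $E$ be the spectral projector of $U$ on $|\theta|\le\Lambda^4/N$, and let $\Psi'=E\Phi$. By (30),

$$\|\Phi-\Psi'\|^2\le C\Lambda^3N^{-1}\,\mathrm{Tr}[HG(1-E)G^\dagger].$$

The right side is the same for all the states considered. By rotation invariance its mean is $O(\ln N/\Lambda)$. Also $|\Psi'_k|^2\le E_{kk}$, and $E\le C\Lambda^8W_{1/N}/N$. Writing $\rho_k=\rho_k(1/N)$ from now on, we obtain

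$$\|\Psi-\Psi'\|=o(1),\qquad|\Psi'_k|^2\le C\Lambda^8\rho_k/N.\tag{31}$$

#### 3. Comparison with a scattering state

Define $x_{jk}=u_j-\overline{\psi^k_j}\,u_k$ and $h_{jk}=\langle x_{jk}|H|x_{jk}\rangle$. From (30),

$$|\Phi_j-\psi_j^k\Phi_k|^2\le C\Lambda^3h_{jk}/N.\tag{32}$$

The vector $x_{jk}$ does not depend on $z_k$. To see this, note that for any fixed $y$ the vector $Gy-(Gy)_k\psi^k$ vanishes at $k$ and solves all rows of $(1-U)v=y$ except row $k$. It is therefore independent of $z_k$. Since $G^\dagger=1-G$, so is $\langle x_{jk}|y\rangle=(G^\dagger y)_j-\psi^k_j(G^\dagger y)_k$.

Let $h_j=\langle u_j|H|u_j\rangle$. For a uniformly chosen site $j$, Eqs. (24) and (25) give

$$h_j\prec\tau_j/N\prec N^{-\chi}.\tag{33}$$

Equation (8) gives $\sum_jh_j=\mathrm{Tr}(HGG^\dagger)\prec N$. Finally, $h_{jk}\le2h_j+2|\psi^k_j|^2h_k$. For a uniformly chosen $k$ we conclude that

$$h_{k\pm br,k}\prec N^{-\chi},\qquad\sum_{|i|\le r}h_{k+bi,k}\prec r.\tag{34}$$

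### C. Quantum states: multifractality

#### 1. Local exponents

Fix $0<\epsilon<\chi(1-\beta)/5$. Call a site $k$ *good* if the following conditions hold.

- (a) $N^{\chi-\epsilon}\le\rho_k\le N^{\chi+\epsilon}$.
- (b) The estimates (23) for $\psi^k_{k\pm br}$, (24) for $M_k(r)$, and (34) hold up to factors $N^\epsilon$.
- (c) The site is farther than $br$ from both ends of $\mathcal T$.

By (5), the mean of $\rho_k$ times the indicator that (a) fails equals the probability that $1/\rho_k$ lies outside the interval in (a). This is small by (24). Conditions (b) and (c) do not involve $z_k$, and $\mathbb E_k\rho_k=1$, so the weight $\rho_k$ does not change their probabilities. Hence

$$\mathbb E\,\frac1N\sum_{k\ \rm not\ good}\rho_k\le N^{-c\epsilon^2}+Cr/N .$$

Choose $\delta<\epsilon/9$ so small that $\Lambda^8$ times the right side tends to zero. By (29) and (31), the good sites in $\mathcal T$ then carry a weight $1-o(1)$ of $\Psi$.

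Sites with $|\Psi_k|>2|\Psi_k'|$ carry weight at most $4\|\Psi-\Psi'\|^2$. At the other good sites, $|\Psi_k|^2\le N^{\chi-1+2\epsilon}$. By (a), the mean number of good sites is at most $N^{1-\chi+\epsilon}$. Those with $|\Psi_k|^2<N^{\chi-1-2\epsilon}$ therefore carry weight $o(1)$. This proves (15).

At the remaining sites $k$, compare $\Psi_j$ with $\psi^k_j\Psi_k$ using (32). Condition (c) ensures that $\Psi_j=\Phi_j$ at the sites involved.

- For $j=k\pm br$, the main term has intensity $N^{\chi-1}r^{-2\chi}$, up to a factor $N^{3\epsilon}$. The squared error is at most $N^{-1-\chi+2\epsilon}$.
- Summed over $j=k+bi$ with $|i|\le r$, the main term has weight $(r/N)^{1-\chi}$, up to the same factor. The squared error is at most $N^{2\epsilon}r/N$.

In both cases the ratio of the squared error to the main term is at most $(r/N)^\chi N^{5\epsilon}$, which tends to zero. Since $\epsilon$ is arbitrarily small, (16) and (17) follow.

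#### 2. Dimensions

The box containing $p$ has no more weight than the window in (16). Each window lies in five adjacent boxes, so the momenta whose box has less than $N^{-\epsilon}$ times the window weight carry total weight at most $5N^{-\epsilon}$. Thus (16) also holds for the box containing $p$. Boxes with $\mu_i<N^{-2}$ contribute $o(1)$ to $S(r)$, and (18) follows.

For the lower bound in (19), put $\alpha=1-\chi+2\beta\chi$. Consider the pairs $(p,p')$ with $r\le p'-p\le2r$ for which (16) holds at $p$ and $|\Psi_{p'}|^2=N^{-\alpha}$, both up to factors $N^\epsilon$. Equation (17) holds for every sequence of displacements, hence uniformly on $[r,2r]$. With probability tending to one, the sum of $|\Psi_p|^2$ over these pairs is therefore at least $r/2$.

The partners $p$ of a given $p'$ all lie in the window around any one of them. Their total weight is thus at most $N^{-(1-\beta)(1-\chi)+\epsilon}$. Consequently

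$$\#\{p':\ N^{-\alpha-\epsilon}\le|\Psi_{p'}|^2\le N^{-\alpha+\epsilon}\}\ge N^{(1-\chi+\alpha)/2-2\epsilon}.\tag{35}$$

Every exponent $\alpha\in[1-\chi,1+\chi)$ is therefore present in a typical state. Letting $\beta\to1$ and $\epsilon\to0$ gives $P_q\ge N^{1-q(1+\chi)-o(1)}$.

For the upper bound, (30) gives $|\Psi_j|^2\le C\Lambda^3h_j/N$ on $\mathcal T$. By (33), for fixed $0<t\le1$, the mean number of sites with $h_j>N^{t-\chi}$ is at most $N^{1-ct^2}$. Sum over a fine finite grid of values of $t$, and use $|\Psi_j|\le1$ beyond $t=1$. For $q\le c/2$ this gives

$$\sum_{j\in\mathcal T}|\Psi_j|^{2q}\le N^{1-q(1+\chi)+q^2/4c+O(\epsilon)}$$

with probability tending to one. By (29) and Hölder's inequality, the other sites contribute at most $N^{1-2q}\Lambda^{3q}$. This proves (19) and completes the proof of the theorem. ∎

## VI. Conclusion

We have proved that almost all long-lived states of the random intermediate map opened in momentum are multifractal. The opening fixes the number of these states, but it changes neither the information dimension $1-1/b$ nor the initial slope $-1/b$ of $D_q$. The scaling extends to all box sizes $N^\beta$ with $\beta<1$. In particular, states confined within about $\sqrt N$ sites of the edges of the trapped strips, such as those seen in Ref. [11], form a vanishing fraction.

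The method also applies to the closed Ruijsenaars-Schneider ensemble [17] with coupling $0<g<1$. Appendix E shows that $D_1=1-(1-g)^2$. Since the compressibility obtained in Ref. [17] is $(1-g)^2$, this is exactly the value conjectured in Ref. [7].

Several questions remain open. We have not determined the full function $D_q$, nor described the $o(N)$ exceptional long-lived states. The proof does not cover deterministic phases, openings in position, or other residues of $aN$ modulo $b$, so it does not settle the conjecture of Ref. [11] in those cases.

## Appendix A: Phase averages

*Equation (5).* The Schur complement formula gives $(G_\eta)_{kk}=(1-z_k\sigma)^{-1}$, with $|\sigma|<1$ independent of $z_k$. Hence $\rho_k=(1-|\sigma|^2)/|1-z_k\sigma|^2$. This is the Jacobian of the involution $z\mapsto(\bar\sigma-z)/(1-\sigma z)$ of the circle, which sends $\rho_k$ to $1/\rho_k$. Changing variables gives (5).

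*Equation (6).* Fix all phases except $\phi_k$. For all but finitely many $\theta$, exactly one value of $\phi_k$ makes $e^{i\theta}$ an eigenvalue. The eigenvector is then the scattering state $\psi^k$ of $e^{-i\theta}U$. First-order perturbation theory gives $d\theta_\alpha/d\phi_k=|\varphi^\alpha_k|^2$. Change variables from $\phi_k$ to $\theta$ and use rotation invariance.

*Equation (7).* For both $U$ and $\widetilde U$ we have $0<W_\eta\le C/\eta$ and $\mathbb EW_\eta=1$. The block of $G_\eta$ on two sites $j,k$ has the form $(1-Z'\Sigma)^{-1}$, where $Z'=\mathrm{diag}(z_j,z_k)$ and $\Sigma$ is independent of $Z'$. Positivity of $W_\eta$ implies $\|\Sigma\|<1$, and the corresponding block of $W_\eta$ has determinant

$$\det(1-\Sigma^\dagger\Sigma)/|\det(1-Z'\Sigma)|^2 .$$

Now $1/\det(1-Z'\Sigma)=\sum_{d\ge0}\mathrm{Tr}\,\mathrm{Sym}^d(Z'\Sigma)$. Its Fourier coefficients are the diagonal entries of the symmetric powers of $\Sigma$. By Parseval's identity,

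$$\mathbb E_j\mathbb E_k|\det(1-Z'\Sigma)|^{-2}\le\sum_d\|\mathrm{Sym}^d\Sigma\|_2^2=1/\det(1-\Sigma^\dagger\Sigma).$$

Every principal $2\times2$ minor of $W_\eta$ thus has mean at most one. If $W_I$ is the block on $I$, it follows that $\mathbb E[(\mathrm{Tr}W_I)^2-\mathrm{Tr}W_I^2]\le|I|^2$. Since $\mathrm{Tr}W_I^2\le C\,\mathrm{Tr}W_I/\eta$, we obtain (7).

*Equation (8).* Let $d$ be the distance from 1 to the spectrum. Rotation invariance gives $\mathbb P(d<t)\le Nt$. Comparing $|1-e^{i\theta}|^{-2}$ with the Poisson kernel gives (8) with $\Theta=C[1+(Nd)^{-2}]$.

*A fractional moment.* If $f$ is analytic in the disk and $\mathrm{Re}f\ge0$, then $|f|^{1/2}\le\sqrt2\,\mathrm{Re}f^{1/2}$. The circular mean of $|f|^{1/2}$ is therefore at most $\sqrt2\,|f(0)|^{1/2}$. Apply this to $\langle v|(1-zT)^{-1}|v\rangle$, for a contraction $T$, and polarize. The result is

$$\int_0^{2\pi}|\langle v'|(1-e^{i\theta}T)^{-1}|v\rangle|^{1/2}d\theta\le C(\|v\|\,\|v'\|)^{1/2}.\tag{A1}$$

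## Appendix B: The kick operator

*Monotonicity.* Write $\psi_n=N^{-1/2}\sum_sc_se^{2\pi isn/N}$. For $|d|<N$,

$$\frac1N\sum_{n=1}^{N-1}\cot\frac{\pi n}N\,e^{2\pi idn/N}=i\Big(\mathrm{sgn}\,d-\frac{2d}N\Big).$$

If $\psi_0=0$, then $\sum_sc_s=0$ and the term linear in $d$ drops out. Hence

$$\sum_{n=1}^{N-1}\cot\frac{\pi n}N\,|\psi_n|^2=i\sum_{s,s'}\mathrm{sgn}(s-s')\,c_s\bar c_{s'}.\tag{B1}$$

The same formula holds for $K\psi$, whose coefficients are $\omega^{-\lfloor bs/N\rfloor}c_s$. In the difference, the pairs on the same step of the staircase cancel. What remains is the difference of the same forms in dimension $b$, evaluated on $\omega^{-t}\sigma_t$ and on $\sigma_t$, where $\sigma_t=\sum_{\lfloor bs/N\rfloor=t}c_s$.

Let $y_\nu=b^{-1/2}\sum_t\sigma_t\omega^{t\nu}$. The hypotheses say that $y_0=y_{b-1}=0$. Applying (B1) in dimension $b$, the left side of (11) equals

$$\sum_{\nu=1}^{b-2}\Big[\cot\frac{\pi(\nu+1)}b-\cot\frac{\pi\nu}b\Big]|y_\nu|^2\le0 .$$

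*Minors.* Define the unitary matrix $F_{nn'}=K_{n+1,n'}$. In momentum labels, up to row and column phases,

$$F_{pp'}=\frac{\sin(\pi/b)}{N\sin[\pi(p'-p+1/b)/N]}.$$

Cauchy's determinant formula reads

$$\det\frac1{\sin(y_j-x_i)}=\pm\frac{\prod_{i<j}\sin(x_i-x_j)\sin(y_i-y_j)}{\prod_{i,j}\sin(y_j-x_i)}.$$

For any set $A$ of momenta it gives

$$\ln|\det F_A|^2=|A|\ln|F_{00}|^2+\sum_{p\ne p'\in A}\kappa_{p-p'} .$$

The left side vanishes when $A$ contains all sites, so $\ln|F_{00}|^2=-\sum_{l\ne0}\kappa_l$. Therefore

$$\ln|\det F_A|^2=-\sum_{p\in A,\ p'\notin A}\kappa_{p-p'}.$$

A momentum displacement $l$ shifts $n$ by $-bl$. It takes exactly $\min(|r|_N,|bl|_N)$ sites out of an arc of length $r$. This is the first equality in (12).

For $1\le l\le N/2$ we have $\kappa_l=(bl)^{-2}+O(l^{-4}+N^{-2})$. The terms with $|l|_N\le|r|_N/b$ sum to $(2/b)\ln|r|_N+O(1)$, and the others sum to $O(1)$. This is the second equality.

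*Leakage.* The case $\ell=0$ is trivial. Otherwise $K_{\mathcal T}$ differs from $F_{\mathcal T}$, up to the order of the rows, by the replacement of one row. In Cauchy's formula the momentum $p$ of that row enters through one unpaired sine, of modulus between $c/N$ and 1, and through the ratios

$$\left|\frac{\sin[\pi(p'-p)/N]}{\sin[\pi(p'-p+1/b)/N]}\right|=e^{O(1/|p'-p|_N)}.$$

The replacement thus changes the determinant by a factor $N^{O(1)}$. With (12), this gives the first bound in (13).

Summing the geometric series in (10) writes the off-diagonal part of $K$ as a sum of $2b$ matrices. Each equals $1/(2N\sin[\pi(n'-n)/N])$ up to row and column phases. For $1\le n\le N_0<n'\le N$, use

$$\frac\pi{N\sin[\pi(n'-n)/N]}=\int_{-\infty}^\infty\frac{e^{-t(n'-n)}}{1+e^{-Nt}}\,dt .$$

The integrand is a rank-one matrix of trace norm at most $\sum_{i=1}^Ne^{-(2i-1)|t|}$. The integral of this bound is $O(\ln N)$. The opposite block is treated in the same way, which proves the second bound in (13).

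Let $\Pi_i$ project on the opening translated by $-i$ in $n$. Each such set is a momentum interval, and $|F_{pp'}|\le C/(1+|p-p'|_N)$. Hence

$$\|\Pi_iU-U\Pi_{i+1}\|_2^2=\|[\Pi_{i+1},F]\|_2^2=O(\ln N).$$

Moving all projectors in $\widetilde U^b$ to the right gives $U^b\Pi_{\mathcal T}$. Moving them to the left gives $\Pi_{\mathcal T+b}U^b$. In both cases the error has Hilbert-Schmidt norm $O(\sqrt{\ln N})$. Since $\mathcal T+b$ and $\mathcal T$ differ by at most $2b$ sites, (14) follows.

*Simplicity.* Up to row and column phases, $K$ is itself a Cauchy matrix, so all its minors are nonzero. If the $z_n$ are given widely separated moduli, any principal submatrix of $ZK$ therefore has distinct eigenvalues. Its discriminant is a nonzero polynomial, and is almost surely nonzero on the torus.

## Appendix C: Concentration

Take $X=\ln|G_{0k}|$. Partition the sites other than $0$ and $k$ into blocks on which the weight (21) has a fixed sign and varies by at most a factor of 2. Since $c/N\le|w_n|\le CN$, there are $O(\ln N)$ blocks. Add the blocks $\{0\}$ and $\{k\}$.

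We show that, for each block $I$ and almost all phases outside it, there is a number $X_I$ independent of the phases in $I$ such that

$$\mathbb E_I\,e^{|X-X_I|/2}\le C.\tag{C1}$$

For $\{0\}$ and $\{k\}$ this is immediate. Indeed, $\mathcal Q$ does not contain $z_0$ or $z_k$, and $\det(1-U)$ is affine in each of them.

For any other block, let $G^0$ be the Green function with $z_n=0$ for $n\in I$. It exists almost surely. Also $G^0_{0k}\ne0$ almost surely, because its Taylor series begins with $z_0K_{0k}$. For $y\in\mathbb C^I$ define

$$\psi=G^0y,\qquad\psi'=\psi-\frac{\psi_0}{G^0_{0k}}G^0|k\rangle,\qquad Ry=(K\psi)|_I,\qquad R'y=(K\psi')|_I .$$

The difference $R-R'$ has rank at most one. The resolvent identity gives

$$G_{0k}=G^0_{0k}+\langle0|G^0\,Z_I(1-RZ_I)^{-1}\,(KG^0|k\rangle)|_I=G^0_{0k}\,\frac{\det(1-R'Z_I)}{\det(1-RZ_I)}.\tag{C2}$$

We have $\psi|_I=y$, and $|\psi_n|=|(K\psi)_n|$ outside $I$. Hence $R$ is unitary.

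Similarly $\psi'|_I=y$, and $|\psi'_n|=|(K\psi')_n|$ outside $I\cup\{k\}$. In addition $\psi'_0=(K\psi')_0=0$. Inequality (11) with the weight (21) therefore gives

$$\sum_{n\in I}w_n\big(|(R'y)_n|^2-|y_n|^2\big)\le0 .$$

Suppose that $w>0$ on $I$. Then $R'Z_I$ is a contraction for a weighted norm within a factor $\sqrt2$ of the Euclidean one. In particular $R-R'=|v\rangle\langle v'|$ with $\|v\|\|v'\|\le1+\sqrt2$. The ratio of determinants in (C2) and its reciprocal are

$$1+\langle v'|Z_I(1-RZ_I)^{-1}|v\rangle,\qquad1-\langle v'|Z_I(1-R'Z_I)^{-1}|v\rangle .$$

Apply (A1) to a common rotation of the phases in $I$, using the appropriate norm in each case. Both expressions have bounded moments of order $1/2$, which is (C1).

If $w<0$ on $I$, then $R'^{-1}$ is a contraction for the weight $|w|$. The same argument applies to $R^{-1}$, $R'^{-1}$ and $Z_I^{-1}$, and $\ln|\det R'|$ is absorbed into $X_I$.

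By Jensen's inequality, (C1) also holds with $X_I=\mathbb E_IX$, for a larger $C$. Now reveal the blocks one at a time. The martingale increment $\Delta$ of block $I$ is a conditional expectation of $X-\mathbb E_IX$. Given the earlier blocks, $\Delta$ thus has mean zero and $\mathbb Ee^{|\Delta|/2}\le C$. Expanding the exponential gives $\mathbb Ee^{s\Delta}\le1+4Cs^2$ for $|s|\le1/2$. Multiplying over the $O(\ln N)$ blocks proves (22).

## Appendix D: Weights of scattering states

Let $Y=\mathrm{diag}(e^{2\pi in/N})$. The symbol in (10) has $b$ jumps, so $[Y,K]$ has rank $b$. For $L\ge1$ define the diagonal cutoff

$$f=(1-e^{-L/N})(1-e^{-L/N}Y)^{-1}.$$

By the resolvent identity, $[f,U]$ has rank at most $b$. Moreover $|f_n|\le1$, $\sum_n|f_n|^2\le CL$, and $|f_n|\ge c$ for $|n|_N\le L$.

### 1. Local density of states

We first prove that

$$\rho_k(\eta)\prec\eta^\chi,\qquad1/N\le\eta\le1.\tag{D1}$$

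Call $k$ *bad at scale $\eta$* if $\rho_k(\eta)>N^\epsilon\eta^\chi$ and $\rho_k(2\eta)\le N^\epsilon(2\eta)^\chi$. Since $\rho_k(\eta)\le C$ for $\eta\ge1$, a site that violates (D1) is bad at one of $O(\ln N)$ dyadic scales. It is enough to bound the probability at one scale.

Put $L=\lceil1/\eta\rceil$, and let $\mathcal B$ be the set of bad sites in $\{0,\dots,L-1\}$. Since $\rho_k\le C/\eta$, we may assume $L\ge cN^{\epsilon/2}$. Let $e_k$ be the unit vector along $G_\eta|k\rangle$. We will show that these vectors, for bad $k$, are nearly orthogonal and yet all have weight on one operator of bounded mean trace.

Let $A_0$ be the function $(\cosh2\eta-\cosh\eta)/(\cosh2\eta-\cos\theta)$ of the eigenphases. Then $0\le A_0\le1$ and $\mathbb EA_0\le C\eta$. The ratio of the two Poisson kernels gives

$$\rho_k(2\eta)/\rho_k(\eta)=2\cosh\eta\,\big(1-\langle e_k|A_0|e_k\rangle\big).$$

For bad $k$ it follows that $\langle e_k|A_0|e_k\rangle\ge1-2^{\chi-1}>0$.

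Commuting $f$ with $G_\eta$ gives $f_ke_k=fe_k-y_k$. Here $\|y_k\|\le2$, and $y_k$ lies in the range $V$ of $G_\eta[f,U]$, which has dimension at most $b$. Taking the scalar product with $A_0e_k$ yields

$$c\le\|f^\dagger A_0e_k\|+2\|\Pi_VA_0e_k\|,\qquad k\in\mathcal B .$$

Thus $\langle e_k|A|e_k\rangle\ge c$ for $A=A_0(ff^\dagger+\Pi_V)A_0$. This operator satisfies $\mathbb E\,\mathrm{Tr}A^2\le2\,\mathbb E\,\mathrm{Tr}A\le C$. Summing over $\mathcal B$ and applying the Cauchy-Schwarz inequality,

$$(\mathbb E|\mathcal B|)^2\le C\,\mathbb E\sum_{j,k\in\mathcal B}|\langle e_j|e_k\rangle|^2.\tag{D2}$$

Now $\langle e_j|e_k\rangle=(W_\eta)_{jk}/\sqrt{\rho_j\rho_k}$. For $0<s\le1/2$, subharmonicity and rotation invariance give $\mathbb E|(G_\eta)_{jk}|^s\le\mathbb E|G_{jk}|^s$. Use $|\langle e_j|e_k\rangle|^2\le|\langle e_j|e_k\rangle|^s$ together with (20) and (22). A pair $j\ne k$ then contributes at most

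$$CN^{-\epsilon s+Cs^2}(\eta|j-k|_N)^{-\chi s}$$

to (D2). Take $s$ to be a small multiple of $\epsilon$. The right side of (D2) is then at most $CL^2N^{-c\epsilon^2}+CL$. By translation invariance the probability of being bad is $\mathbb E|\mathcal B|/L$, and (D1) follows.

### 2. Upper bounds

Let $I$ be any set of sites and $\eta=1/|I|$. In this subsection $\rho_k[\theta]$ is the local density of states of $e^{-i\theta}U$ at resolution $\eta$. Put $\rho_I=\sum_{k\in I}\rho_k$ and $m_\alpha=\sum_{k\in I}|\varphi^\alpha_k|^2$. By (6),

$$\sum_{k\in I}\mathbb P(M_k(I)>M)=\mathbb E\sum_\alpha\sum_{k\in I}|\varphi^\alpha_k|^2\,\mathbf 1\big[|\varphi^\alpha_k|^2<m_\alpha/M\big].$$

Split the sum according to whether $\rho_k[\theta_\alpha]$ is below a threshold $t$. On $|\theta-\theta_\alpha|\le\eta$, the Poisson kernel centered at $\theta_\alpha$ has mass at least $c$, and $\rho_k[\theta]$ varies by a bounded factor. By (5), the terms below the threshold contribute at most

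$$C|I|\,\mathbb E\big(\rho_k\mathbf 1[\rho_k<Ct]\big)=C|I|\,\mathbb P\big(\rho_k>1/(Ct)\big).$$

For each $\alpha$ there are at most $\rho_I[\theta_\alpha]/t$ other terms. By (7), they contribute at most

$$\frac1{Mt}\,\mathbb E\sum_\alpha m_\alpha\rho_I[\theta_\alpha]\le\frac{C\,\mathbb E\rho_I^2}{Mt}\le\frac{C|I|^2}{Mt}.$$

Take $t=|I|^\chi N^{-\epsilon}$ and $M=|I|^{1-\chi}N^{2\epsilon}$. With (D1), this shows that $M_k(I)\prec|I|^{1-\chi}$ for $k$ uniform in $I$.

Taking all sites gives $\tau_k\prec N^{1-\chi}$. Taking a momentum interval of $4r+1$ sites, with $k$ in its middle half, gives $M_k(r)\prec r^{1-\chi}$. In both cases translation invariance removes the average over $k$.

### 3. Lower bounds

We may assume $r\ge3$, since $M_k(r)\ge1$. Take $I=\{0,b,\dots,rb\}$ and $L=rb$. Choose $j$ and $k$ uniformly in the first and last thirds of $I$. Then $|f_j-f_k|\ge c$, and $[f,G]=G[f,U]G$ gives

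$$(f_j-f_k)G_{jk}=-\langle u_j|(K^\dagger fK-f)|u_k\rangle.\tag{D3}$$

The matrix $K^\dagger fK-f$ is deterministic, with rank at most $b$ and norm at most 2. Apply (25) to the projector on each of its singular vectors. Together with (23) and the upper bound just proved,

$$r^{-2\chi}\prec|G_{jk}|^2\prec\frac{M_j(I)M_k(I)}{r^2}\prec r^{-1-\chi}M_k(r).$$

Hence $r^{1-\chi}\prec M_k(r)$. The choice $r=\lfloor N/4b\rfloor$ gives $N^{1-\chi}\prec\tau_k$. Finally, (8) gives $|G_{kk}|^2\tau_k\prec N\rho_k(1/N)$. With (D1), this completes the proof of (24).

## Appendix E: The Ruijsenaars-Schneider ensemble

This ensemble is (9) with $N\gamma=g$ fixed. Let $0<g<1$, label the sites by $n=p$, and put $\chi=(1-g)^2$. The proof of $\tau_k\asymp N^{1-\chi}$ uses only three properties of $K$, which we now check.

*Monotonicity.* Interpolate $\psi$ by $\psi(t)=\sum_{x=0}^{N-1}c_xe^{-2\pi ixt/N}$, so that $(K\psi)_n=\psi(n-g)$. Suppose that $\psi(0)=\psi(-g)=0$. Then $|\psi(t)|^2\cot(\pi t/N)$ is a trigonometric polynomial of degree less than $N$ that vanishes at both points. Its sums over $t=n$ and over $t=n-g$ therefore agree. Since $\cot[\pi(n-g)/N]\ge\cot(\pi n/N)$ for $1\le n<N$, inequality (11) follows.

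*Minors.* The matrix $F$ is now the translation by $g-1$. The calculation of Appendix B gives (12) with $1/b$ replaced by $1-g$ in $\kappa_l$, and with $|bl|_N$ replaced by $|l|_N$. The result is again $-2\chi\ln|r|_N+O(1)$. Thus (22) and (23) hold.

*Commutators.* Here $K^\dagger YK-e^{2\pi ig/N}Y$ has rank one. Hence $K^\dagger fK-f$ is a rank-one matrix plus a matrix of norm at most $2\pi/L$. This affects Appendix D in two places.

- In D.1 it adds an error $O(1/\eta L)$ to $f_ke_k$. The error is absorbed by taking $L$ in the cutoff to be a large constant times $1/\eta$, while keeping the same set $\mathcal B$.
- In (D3), with $I=\{0,\dots,L\}$ and $L=\lfloor N/4\rfloor$, it adds a term of size at most $C|G_{jj}G_{kk}|\sqrt{\tau_j\tau_k}/N$. We still obtain $N^{-2\chi}\prec\tau_j\tau_k/N^2$.

Hence $\tau_k\asymp N^{1-\chi}$. By (6), the mean eigenvector entropy equals $\mathbb E\ln\tau_k$, and $\mathbb E\tau_k\le N$. Since also $\tau_k\ge1$, the ratio $\ln\tau_k/\ln N$ is uniformly integrable. We conclude that

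$$\lim_{N\to\infty}\frac{-1}{N\ln N}\,\mathbb E\sum_{\alpha,k}|\varphi^\alpha_k|^2\ln|\varphi^\alpha_k|^2=1-(1-g)^2 .$$
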